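# Short proofs of the orbit and containment theorems for simultaneous cores

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s,t$ be coprime. In *The $t$-core of an $s$-core*, Fayers determined when two $s$-cores have the same $t$-core, and reproved Vandehey's theorem that one $(s,t)$-core contains all the others. We give short proofs of both results, using only the abacus. Containment follows from one count of beads and gaps. The hardest step of the orbit theorem follows by writing down an affine permutation. We also prove the weak-order form of the containment theorem in every affine Weyl group, as conjectured by Thiel and Williams.

## 1. Introduction

Throughout, $s\ge2$ and $t\ge1$ are coprime. (For $s=1$ the only $s$-core is the empty partition.) An *$(s,t)$-core* is a partition that is both an $s$-core and a $t$-core. We write $\lambda\subseteq\mu$ if $\lambda_r\le\mu_r$ for all $r$.

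The *beads* of a partition $\lambda$ are the integers $\lambda_r-r$ for $r\ge1$. All other integers are *gaps*. For an $s$-core $\lambda$, let $Q(\lambda)$ consist of the least gap in each residue class modulo $s$. If $Q(\lambda)=\{p_0<\dots<p_{s-1}\}$, we call the differences $p_{i+1}-p_i$ the *spacings* of $\lambda$.

The affine symmetric group, with generators $\sigma_0,\dots,\sigma_{s-1}$, has a *level $t$ action* on $s$-cores [F1]. The generator $\sigma_i$ adds $t$ to the element of $Q(\lambda)$ congruent to $(i-1)t$ modulo $s$, and subtracts $t$ from the element congruent to $it$.

The following two theorems are the main results of [F1].

**Theorem A (orbits).** *The $t$-core of an $s$-core $\lambda$ is an $s$-core, and it lies in the level $t$ orbit of $\lambda$. For $s$-cores $\lambda,\mu$, the following are equivalent:*

- (a) *$\lambda$ and $\mu$ have the same $t$-core;*
- (b) *$\lambda$ and $\mu$ lie in the same level $t$ orbit;*
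- (c) *there is a bijection $\phi:Q(\lambda)\to Q(\mu)$ with $\phi(a)\equiv a\pmod t$ for all $a$.*

**Theorem B (containment).** *There is an $(s,t)$-core $\kappa_{s,t}$ that contains every $(s,t)$-core. More generally, it contains every $s$-core whose spacings are all at most $t$.*

Theorem A covers [F1, Propositions 4.1 and 4.2, Theorem 4.4, Corollary 4.5]. Theorem B is [F1, Theorem 5.1] together with its strengthening [F1, Proposition 5.5].

### Previous proofs

Olsson [O] proved that the $t$-core of an $s$-core is an $s$-core. The rest of Theorem A is due to Fayers [F1]. Its hardest step is (c)⇒(a), which he proves by reconstructing an $(s,t)$-core from a cyclic sequence of length $s+t$. He later proved (b)⇒(a) directly by moving beads [F2, §3]. Wang [W, §3] gave a cleaner proof of (c)⇒(a), based on counting the elements of $Q(\lambda)$ in each class modulo $t$. He also gave a short proof of Olsson's theorem.

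The first assertion of Theorem B was conjectured by Olsson and Stanton [OS], who proved it for $t=s+1$. Vandehey [V] proved it in general, in a thesis that develops a theory of "delta-sets". The simplest earlier proof I know is Fayers's [F1, §5]. It identifies $s$-cores with alcoves and joins a given alcove to that of $\kappa_{s,t}$ by a generic path. It then shows that each wall crossing adds boxes.

### What is new

1. **A direct proof of Theorem B.** The count in Lemma 1 replaces the whole alcove argument, namely Lemmas 5.2–5.4, the path construction, and the supporting geometry in §3 of [F1]. The proof uses no group, no induction and no intermediate partitions. The statement of Lemma 1 could also be deduced from Lascoux's description of Bruhat order [L]. The contribution here is its elementary proof.

2. **An explicit proof of the hard step of Theorem A.** The bijection $\phi$ in (c), extended periodically, is already the action of a group element. So there is no need to reconstruct a core from residue counts. The remaining step uses Fayers's bead move [F1, proof of Proposition 4.1; F2, §3]. I claim no improvement on [W] for Olsson's theorem taken alone.

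3. **The conjecture of Thiel and Williams.** Section 5 proves [TW, Conjecture 6.14], which extends Theorem B to all affine Weyl groups. I know of no earlier proof. Theorems A and B do not depend on this section.

## 2. The abacus

We use two classical facts [JK, §2.7]. Removing a rim $t$-hook is the same as moving a bead from some position $x$ to a gap at $x-t$. The $t$-core, obtained by doing this for as long as possible, does not depend on the choices made. In particular, a partition is a $t$-core exactly when its set of gaps is closed under adding $t$.

So if $\lambda$ is an $s$-core with $Q(\lambda)=\{p_0,\dots,p_{s-1}\}$, then
$$
\text{beads}=\bigsqcup_i\{p_i-s,\ p_i-2s,\ \dots\},\qquad
\text{gaps}=\bigsqcup_i\{p_i,\ p_i+s,\ \dots\}. \tag{1}
$$

A set of integers is the bead set of a partition exactly when, for large $N$, it contains every integer below $-N$ and exactly $N$ others. This has two standard consequences.

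First, counting the $N+k$ positions in $[-N,k)$ gives, for every partition and every integer $k$,
$$
\#\{\text{gaps}<k\}=k+\#\{\text{beads}\ge k\}. \tag{2}
$$

Second, let $\{p_i\}$ be any complete residue system modulo $s$, and define beads by (1). If $N$ is a large multiple of $s$, the number of beads $\ge -N$ is
$$
\sum_i\Big\lfloor \frac{p_i+N}{s}\Big\rfloor=N+\frac1s\Big(\sum_i p_i-\binom s2\Big).
$$
Hence $Q$ is a bijection from $s$-cores to *$s$-sets*, meaning complete residue systems modulo $s$ with sum $\binom s2$.

## 3. Proof of the containment theorem

**Lemma 1.** *Let $\lambda,\mu$ be $s$-cores with $Q(\lambda)=\{p_0<\dots<p_{s-1}\}$ and $Q(\mu)=\{q_0<\dots<q_{s-1}\}$. If $p_j-p_i\le q_j-q_i$ whenever $i<j$, then $\lambda\subseteq\mu$.*

*Proof.* Suppose $\lambda_r>\mu_r$, and put $k=\lambda_r-r$. Then $\lambda$ has $r$ beads $\ge k$, while $\mu$ has fewer. By (1), for some $j$ the progression $p_j-s,\,p_j-2s,\dots$ has more terms $\ge k$ than $q_j-s,\,q_j-2s,\dots$ does. Therefore
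$$p_j>k\quad\text{and}\quad p_j>q_j.$$

By (2), $\lambda$ also has more gaps $<k$ than $\mu$. So for some $i$ the progression $p_i,\,p_i+s,\dots$ has more terms $<k$ than $q_i,\,q_i+s,\dots$ does. Therefore
$$p_i<k\quad\text{and}\quad p_i<q_i.$$

Thus $i<j$ and $p_j-p_i>q_j-q_i$, a contradiction. ∎

*Proof of Theorem B.* The integers
$$q_i=it-\tfrac12(s-1)(t-1),\qquad 0\le i<s,$$
form an $s$-set. Let $\kappa_{s,t}$ be the corresponding $s$-core. We have $q_i+t=q_{i+1}$ for $i<s-1$, and $q_{s-1}+t=q_0+st$. So its gaps are closed under adding $t$, and it is an $(s,t)$-core. Its spacings all equal $t$. By Lemma 1, it contains every $s$-core whose spacings are at most $t$.

It remains to check that an $(s,t)$-core has spacings at most $t$. The idea here is that of [F1, Proposition 4.3]. Suppose $p_{i+1}-p_i>t$. For each $j\le i$, the integer $p_j+t$ is a gap smaller than $p_{i+1}$. By (1), it is congruent modulo $s$ to one of $p_0,\dots,p_i$. The residues of $p_0,\dots,p_i$ therefore form a nonempty proper subset of $\mathbb Z/s\mathbb Z$ closed under adding $t$. This contradicts $\gcd(s,t)=1$. ∎

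## 4. Proof of the orbit theorem

We use the usual model of the affine symmetric group [BB, §8.3]. Its elements are the permutations $u$ of $\mathbb Z$ satisfying
$$u(n+s)=u(n)+s,\qquad \sum_{n=0}^{s-1}\big(u(n)-n\big)=0. \tag{3}$$
The generator $\sigma_i$ exchanges $n-1$ and $n$ for every $n\equiv i\pmod s$.

We need only the fact that the $\sigma_i$ generate this group. To recall why, note that $u\ne1$ cannot be increasing, so $u(i-1)>u(i)$ for some $i$. Replacing $u$ by $u\sigma_i$ then lowers $\sum_{n=0}^{s-1}(u(n)-n)^2$.

Define a second action on $\mathbb Z$ by
$$u*(tn+sk)=t\,u(n)+sk .$$
By (3) and coprimality, this is well defined and takes $s$-sets to $s$-sets. The generator $\sigma_i$ exchanges $x-t$ and $x$ for every $x\equiv it\pmod s$, so this is the level $t$ action. It commutes with adding $s$. By (1), we may therefore compute it on beads instead of on $Q(\lambda)$.

*Proof of Theorem A.*

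**The first assertion, and (a)⇔(b).** Fix an $s$-core and a generator $\sigma_i$, and let $C=it+s\mathbb Z$. By (1), the sets
$$X=\{x\in C: x\text{ is a bead}\},\qquad Y=\{x\in C: x-t\text{ is a bead}\}$$
each have the form $\{x\in C:x<c\}$. So one contains the other, and their difference is finite.

If $Y\subseteq X$, then $\sigma_i$ just moves each bead $x\in X\setminus Y$ to the gap $x-t$. That is, it removes $|X\setminus Y|$ rim $t$-hooks. Otherwise it adds $|Y\setminus X|$ rim $t$-hooks. Hence the $t$-core is constant on each orbit.

If our $s$-core is not a $t$-core, take a bead $x$ with $x-t$ a gap, and choose $i$ with $it\equiv x\pmod s$. Then $x\in X\setminus Y$, so $\sigma_i$ makes the partition smaller. A smallest member of an orbit is therefore a $t$-core, and so it is the $t$-core of every member. This proves the first assertion and (a)⇔(b).

**(b)⇒(c).** This holds because $u*x\equiv x\pmod t$ for all $u$ and $x$.

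**(c)⇒(b).** Extend $\phi$ to a permutation of $\mathbb Z$ by $\phi(a+sk)=\phi(a)+sk$. It preserves every residue class modulo $t$, so
$$u(n)=\phi(tn)/t$$
is a permutation of $\mathbb Z$ with $u(n+s)=u(n)+s$.

The function $\phi(x)-x$ has period $s$. Its sum over $Q(\lambda)$ is zero, because $Q(\lambda)$ and $Q(\mu)$ have the same sum. So its sum over the complete residue system $0,t,\dots,(s-1)t$ is also zero, and $u$ satisfies (3). Finally,
$$u*(tn+sk)=\phi(tn)+sk=\phi(tn+sk),$$
so $u$ takes $\lambda$ to $\mu$. ∎

The further symmetries $\psi_t$ and $\alpha_t$ of [F1, §4.3] only permute coordinates and add multiples of $t$ to them. They preserve the $t$-core by (c)⇒(a).

## 5. The weak order

### Type A

The closing remark of [F1] sharpens Theorem B from containment to the left weak order. This too can be read off from the spacings.

The minimal coset representative attached to $\lambda$ is the affine permutation $w_\lambda(i+ms)=p_i+ms$, where $p_0<\dots<p_{s-1}$ as before. Its inversions are the pairs of positions
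$$\big(j+ms,\ i+(m+k)s\big)\qquad\text{with } 0<ks<p_j-p_i .$$
If all spacings are at most $t$, then $p_j-p_i\le(j-i)t$ for $i<j$. So each of these pairs is also an inversion of $w_{\kappa_{s,t}}$. The left weak order is inclusion of these inversion sets [BB, §§3.1, 8.3], which gives $w_\lambda\le w_{\kappa_{s,t}}$.

### All types

Let $\Phi$ be a reduced irreducible crystallographic root system. Write $\alpha_i$ for its simple roots, $\check\omega_i$ for its fundamental coweights, $h$ for its Coxeter number, $W$ for its Weyl group and $\widetilde W$ for its affine Weyl group. Put $x_0=\frac1h\sum_i\check\omega_i$. Then $\langle x_0,\alpha\rangle=\operatorname{ht}(\alpha)/h$ for each root $\alpha$, so $x_0$ is an interior point of the closed fundamental alcove $\mathcal A$.

An element $w\in\widetilde W$ is *dominant* if $w(x_0)$ lies in the dominant chamber. Let $\operatorname{inv}(w)$ be the set of hyperplanes $\langle x,\alpha\rangle=k$, with $\alpha\in\Phi^+$ and $k\in\mathbb Z$, that separate $x_0$ from $w(x_0)$. The weak order in [TW] is inclusion of these sets.

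Let $b=mh+r$ be a positive integer coprime to $h$, where $0<r<h$. The *Sommers region* $\mathcal S$ is defined by $\langle x,\alpha\rangle\ge-m$ for roots of height $r$, and $\langle x,\alpha\rangle\le m+1$ for roots of height $h-r$. Equivalently, if $\Gamma$ is the set of roots of height $r$ or $r-h$, then
$$\mathcal S=\{x:\ \langle x_0-x,\gamma\rangle\le b/h\ \text{ for all }\gamma\in\Gamma\}. \tag{4}$$

Thiel and Williams [TW, Theorem 4.2] construct an element $w_b\in\widetilde W$ with $w_b(\mathcal S)=b\mathcal A$. In particular, $\mathcal S$ is bounded.

We also have $w_b(x_0)=bx_0$. Indeed, $\langle w_b(x),\alpha_i\rangle\ge0$ is a facet inequality of $\mathcal S$. Its left side is therefore a positive multiple of $b/h-\langle x_0-x,\gamma\rangle$ for some $\gamma\in\Gamma$. Both linear parts are roots, so the multiple is $1$. Now put $x=x_0$.

Thus $w_b$ is dominant and $w_b^{-1}(0)\in\mathcal S$. The conjecture says that it is the greatest such element.

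**Theorem C** ([TW, Conjecture 6.14]). *If $w\in\widetilde W$ is dominant and $w^{-1}(0)\in\mathcal S$, then $\operatorname{inv}(w)\subseteq\operatorname{inv}(w_b)$.*

*Proof.* Write $w(x)=u(x-z)$, where $u\in W$ and $z=w^{-1}(0)\in\mathcal S$. Put $y=w(x_0)$. By (4),
$$\langle y,u\gamma\rangle=\langle x_0-z,\gamma\rangle\le b/h\qquad\text{for all }\gamma\in\Gamma.$$

Fix $i$. Some $\gamma\in\Gamma$ satisfies $\langle\check\omega_i,u\gamma\rangle>0$, since otherwise the bounded set $\mathcal S$ would contain the ray $\{x_0-c\,u^{-1}\check\omega_i:c\ge0\}$. For this $\gamma$, the root $u\gamma$ is positive and its $\alpha_i$-coefficient is at least $1$. Since $y$ is dominant,
$$0<\langle y,\alpha_i\rangle\le\langle y,u\gamma\rangle\le b/h=\langle bx_0,\alpha_i\rangle .$$

It follows that $0<\langle y,\alpha\rangle\le\langle bx_0,\alpha\rangle$ for every $\alpha\in\Phi^+$. A hyperplane $\langle x,\alpha\rangle=k$ in $\operatorname{inv}(w)$ has $0<k<\langle y,\alpha\rangle$. It therefore also separates $x_0$ from $bx_0=w_b(x_0)$. ∎

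## References

Result numbers refer to the arXiv versions where these are listed.

- **[BB]** A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics 231, Springer, 2005.
- **[F1]** M. Fayers, The $t$-core of an $s$-core, *J. Combin. Theory Ser. A* 118 (2011), 1525–1539. arXiv:1007.1071.
- **[F2]** M. Fayers, A generalisation of core partitions, *J. Combin. Theory Ser. A* 127 (2014), 58–84. arXiv:1308.3669.
- **[JK]** G. James and A. Kerber, *The Representation Theory of the Symmetric Group*, Addison-Wesley, 1981.
- **[L]** A. Lascoux, Ordering the affine symmetric group, in *Algebraic Combinatorics and Applications*, Springer, 2001, 219–231.
- **[O]** J. B. Olsson, A theorem on the cores of partitions, *J. Combin. Theory Ser. A* 116 (2009), 733–740. arXiv:0801.4884.
- **[OS]** J. B. Olsson and D. Stanton, Block inclusions and cores of partitions, *Aequationes Math.* 74 (2007), 90–110.
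- **[TW]** M. Thiel and N. Williams, Strange expectations and simultaneous cores, *J. Algebraic Combin.* 46 (2017), 219–261. arXiv:1508.05293.
- **[V]** J. Vandehey, Containment in $(s,t)$-core partitions, thesis, University of Oregon, 2008. arXiv:0809.2134.
- **[W]** V. Y. Wang, Simultaneous core partitions: parameterizations and sums, *Electron. J. Combin.* 23(1) (2016), P1.4. arXiv:1507.04290.
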